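\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{openproblem}[theorem]{Open Problem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\Fin}{\mathcal F}
\newcommand{\Hig}{\mathrm{Hig}}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}

\title{On Finitary Cohomology Functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

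\begin{abstract}
We determine the sets of degrees in which the cohomology of a group can be finitary. Call $H^n(G,-)$ $0$-finitary if it preserves those filtered colimits which are zero. Kropholler proved that for groups in his class $\mathbf{LH}\mathfrak F$ the set of such degrees $n$ is finite or cofinite, and he left open whether this holds for all groups. We show that every set of positive integers occurs. Consequently, the possible sets of degrees in which $H^n(G,-)$ preserves all filtered colimits are precisely the sets without a gap of length one.

The dichotomy fails already for finitely presented groups. The same construction shows that every sequence of finitely generated abelian groups is the integral homology of a group of type $\FP_\infty$.
\end{abstract}

\section{Introduction}

Finiteness properties of a group $G$ can be read off its cohomology functors. By a theorem of Brown~\cite{Br75}, $G$ is of type $\FP_\infty$ iff all the functors $H^n(G,-)$ are \emph{finitary}, i.e.~preserve filtered colimits. Which patterns are possible if only some of them are? Kropholler~\cite{Kr} calls a functor \emph{$0$-finitary} if it preserves those filtered colimits which are zero, and he considers the sets
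\[
\Fin(G)=\{n\ge1\mid H^n(G,-)\text{ is finitary}\},\qquad
\Fin_0(G)=\{n\ge1\mid H^n(G,-)\text{ is $0$-finitary}\}.
\]
He proved that $\Fin_0(G)$ is finite or cofinite for every group in the class $\mathbf{LH}\mathfrak F$, which contains all soluble and all linear groups, and that all finite and cofinite sets occur \cite[Theorems 2.1 and 2.2]{Kr}. The cofinite case was studied further by Hamilton~\cite{Ha1,Ha2}. Whether the dichotomy holds for arbitrary groups is stated as an open problem in~\cite{Kr}, in the abstract and after Theorem~2.1.

We prove that \emph{every} set $S$ of positive integers has the form $\Fin_0(G)$ for a countable group $G$ (Theorem~\ref{T:main}). From this we derive
\[
S=\Fin(G)\text{ for some group }G
\iff
n\in S\text{ whenever }n-1\in S\text{ and }n+1\in S .
\]
What about finitely presented groups? They realize every decidable set containing $1$ and $2$ as $\Fin_0(G)$, and even every such $\Sigma^0_3$ set. For instance, there is a finitely presented group whose $n$-th cohomology functor is finitary iff $n\equiv1\pmod 3$. We also realize every sequence of finitely generated abelian groups as the homology of a group of type $\FP_\infty$. This complements the work of Baumslag, Dyer and Miller~\cite{BDM} on the homology of finitely presented groups.

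Ad\'amek, Milius, Sousa and Wi{\ss}mann~\cite{AMSW} recognize finitary functors by a boundedness condition and by means of \emph{finitary endomorphisms}, those which factorize through a finitely presentable object. Similar conditions appear below for free resolutions. Doubling a group $E$ of type $\FP_\infty$ along a subgroup moves the degrees in which that subgroup is not $0$-finitary up by one. (For ordinary homology and acyclic $E$ this is the familiar suspension of groups, see~\cite{BDH,BDM}.) In order to prescribe infinitely many degrees, we solve the infinite system of equations
\[
G_k\;\cong\;A_k*\bigl(E*_{G_{k+1}}E\bigr)\qquad(k=0,1,2,\dots)
\]
for given groups $A_k$. This recursion has no base case, and $E$ has to contain groups which are built from $E$. Its solution in Section~\ref{S:doubles} is the main new step.

The closest earlier results are embedding theorems. Leary~\cite{Le} embedded every countable group in a group of type $\FP_2$. A recent preprint of OpenAI~\cite{OA} embeds all finitely presented groups in a group of type $\mathrm F_\infty$. Bartholdi and Mikhailov~\cite{BM} embed every countable group in a group of type $\FP_n$ and, using the controlled fillings of~\cite{OA}, in one of type $\FP_\infty$. We need to know how the presentation of such an overgroup depends on the given group, so Section~\ref{S:endo} proves a suitable version in full. We claim no originality for the strategy of that section, an ascending HNN extension along an endomorphism subject to finitely many diagonal relations: to our knowledge it is that of~\cite{OA}.

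\section{Preliminaries}

This section collects the standard facts we use and relates $\Fin(G)$ to $\Fin_0(G)$. Homology is taken with integer coefficients. A group is \emph{acyclic} if its reduced homology vanishes. The free group on a set $Y$ is denoted by $F(Y)$.

\begin{notation}
A filtered diagram $M=(M_i)$ of $G$-modules is called \emph{null} if its colimit is $0$. We then put
\[
D^n(G,M)=\colim_i H^n(G,M_i).
\]
Thus $H^n(G,-)$ is $0$-finitary iff $D^n(G,M)=0$ for all null diagrams $M$. The restriction of $M$ to a subgroup is null, and we denote it by $M$ again.
\end{notation}

\begin{remark}\label{R:facts}
\begin{enumerate}
\item A group $G$ is of type $\FP_\infty$ iff $D^n(G,M)=0$ for all $n$ and all null diagrams $M$, see \cite{Br75} and \cite[Lemma 1.1]{Kr}. For every group we have $D^0(G,M)=0$, because $H^0(G,M_i)\subseteq M_i$.

\item For a free group $A$ we have $D^n(A,M)=0$ if $n\ge2$, and also for $n=1$ if $A$ has finite rank. If $A$ has countably infinite rank, consider the null diagram of the trivial modules $M_i=\Z^{(\N)}/\Z^i$, $i\in\N$. The abelianization map $A\to M_0$ remains non-zero in every $H^1(A,M_i)=\Hom(A,M_i)$. Hence $D^1(A,M)\neq0$.

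\item An amalgamated product $G=A*_CB$ has Mayer--Vietoris sequences in homology and cohomology, natural in the coefficients \cite[VII.9]{Br82}. Since filtered colimits are exact, we get exact sequences
\[
\cdots\to D^{n-1}(C,M)\to D^n(G,M)\to D^n(A,M)\oplus D^n(B,M)\to D^n(C,M)\to\cdots
\]

\item For an injective endomorphism $f$ of a group $U$, the ascending HNN extension
\[
U_f=\langle U,t\mid t^{-1}ut=f(u),\ u\in U\rangle
\]
contains $U$. As in (3) we have exact sequences
\[
\cdots\to D^n(U_f,M)\to D^n(U,M)\xrightarrow{\,1-\theta\,}D^n(U,M)\to D^{n+1}(U_f,M)\to\cdots
\]
Here $\theta$ is induced by $f$ and the maps $m\mapsto tm$. Therefore $\theta^k$ factorizes through
$(f^k)^*\colon D^n(U,M)\to D^n(U,(f^k)^*M)$.
In the analogous sequence for integral homology the corresponding map is $1-f_*$.

\item Higman's group $\Hig=\langle h_i\ (i\in\Z/4)\mid h_i^{-1}h_{i+1}h_i=h_{i+1}^2\rangle$ is acyclic and has a finite classifying space~\cite{DV}. The element $h_0$ has infinite order.

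\item Let $Y$ be countable and let $X$ have two elements. There is a homomorphism $\omega\colon F(Y)\to F(X)$ which induces, for \emph{every} set $R\subseteq F(Y)$, an embedding
\[
\langle Y\mid R\rangle\hookrightarrow\langle X\mid\omega(R)\rangle .
\]
For $Y=\N$ it is computable. This is the Higman--Neumann--Neumann embedding: the words used in the proof of \cite[Theorem IV.3.1]{LS} do not depend on $R$.
\end{enumerate}
\end{remark}

As in~\cite{AMSW}, a module homomorphism is called \emph{finitary} if it factorizes through a finitely presented module. If its codomain is free, this means that its image lies in a finitely generated submodule. The next two statements are of a well-known kind, compare~\cite{Br75,Bre}.

\begin{lemma}\label{L:crit}
Let $(P,\partial)$ be a free resolution of $\Z$ over $\Z G$. For $n\geq1$ the following conditions are equivalent:
\begin{enumerate}
\item $H^n(G,-)$ is $0$-finitary;
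\item there are $s\colon P_{n-1}\to P_n$ and $s'\colon P_n\to P_{n+1}$ such that the endomorphism $u=1-s\partial-\partial s'$ of $P_n$ is finitary;
\item for every filtered diagram, the canonical map $\colim H^n(G,M_i)\to H^n(G,\colim M_i)$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1)$\Rightarrow$(2). The modules $M_L=P_n/(L+\partial P_{n+1})$, where $L$ ranges over the finitely generated submodules of $P_n$, form a null diagram. The quotient maps $q_L\colon P_n\to M_L$ are compatible cocycles. So one of them is a coboundary, $q_L=h\partial$. Since $P_{n-1}$ is free, we have $h=q_Ls$ for some $s$. Then $1-s\partial$ takes values in $L+\partial P_{n+1}$. Since $P_n$ is free, it has the form $u+\partial s'$ with $u(P_n)\subseteq L$.

(2)$\Rightarrow$(3). Let $u(P_n)\subseteq L$ with $L$ finitely generated. Let $c\colon P_n\to M_i$ be a cocycle which becomes a coboundary $b\partial$ in $\colim M_i$. The module $\partial L$ lies in the span of finitely many basis elements of $P_{n-1}$. After increasing $i$, we can lift $b$ on these elements to $M_i$ and extend by zero to a map $b'\colon P_{n-1}\to M_i$. After increasing $i$ again, the cocycle $c'=c-b'\partial$ vanishes on $L$. Then $c'=c'(u+s\partial+\partial s')=c's\partial$, thus $c$ is a coboundary.

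(3)$\Rightarrow$(1) is clear.
\end{proof}

\begin{proposition}\label{P:two}
For every group $G$ and $n\ge1$ we have
\[
n\in\Fin(G)\iff n\in\Fin_0(G)\text{ and }n+1\in\Fin_0(G).
\]
\end{proposition}

\begin{proof}
($\Rightarrow$) Clearly $n\in\Fin_0(G)$. Given a null diagram $M$, embed $M_i$ naturally in the coinduced module $J_i=\Hom_\Z(\Z G,M_i)$ and put $Q_i=J_i/M_i$. Since $H^{n+1}(G,J_i)=0$, the sequence
\[
\colim H^n(G,J_i)\to\colim H^n(G,Q_i)\to D^{n+1}(G,M)\to0
\]
is exact. Its first map is invertible, because $\colim J_i\to\colim Q_i$ is invertible and $H^n(G,-)$ is finitary. Hence $D^{n+1}(G,M)=0$.

($\Leftarrow$) Let $M_\infty=\colim M_i$ be a filtered colimit. By Lemma~\ref{L:crit} only the surjectivity of $\colim H^n(G,M_i)\to H^n(G,M_\infty)$ is in question. Denote by $K_i$, $I_i$ and $C_i$ the kernel, image and cokernel of $M_i\to M_\infty$. The diagrams $K$ and $C$ are null. Since $D^{n+1}(G,K)=0$ and $D^n(G,C)=0$, both of the maps
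\[
\colim H^n(G,M_i)\to\colim H^n(G,I_i)\to H^n(G,M_\infty)
\]
are surjective.
\end{proof}

\section{Finitary and Bounded Endomorphisms}\label{S:endo}

Here we show that $U_f$ is of type $\FP_\infty$ for certain endomorphisms $f$ of finitely generated groups $U$. The reason is that in each degree some power of $f$ is induced by a map which lands in a finitely generated part of the resolution.

\begin{notation}
Let $A$ be a group. The tuples $(a_0,\dots,a_k)$ of elements of $A$ form a contractible simplicial set on which $A$ acts freely. Its chain complex $C(A)$ is the standard free resolution of $\Z$. In this section $S,S',T,\dots$ denote finite subsets of groups containing $1$. We write
\[
R_SA
\]
for the simplicial subset of all tuples with $a_i^{-1}a_j\in S$ for all $i,j$, with the vertex $1$ as base point. Each $C_k(R_SA)$ is a finitely generated submodule of $C_k(A)$. A homomorphism $f\colon A\to B$ induces a pointed map $R_SA\to R_TB$ whenever $f(S)\subseteq T$. Moreover, $R_{S\times S}(A\times A)=R_SA\times R_SA$.
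\end{notation}

The following is a version for homomorphisms of the condition in Brown's criterion~\cite{Br87}.

\begin{definition}
A homomorphism $f\colon A\to B$ is called \emph{$j$-bounded} if for every $S\subseteq A$ there is $T\supseteq f(S)$ such that the induced map $\tilde H_j(R_SA)\to\tilde H_j(R_TB)$ is zero.
\end{definition}

A composite is $j$-bounded as soon as one of its factors is. If $B$ is finitely generated, then every homomorphism into $B$ is $0$-bounded, since $R_TB$ is connected for large $T$.

\begin{lemma}\label{L:bounded}
Let $g\colon U\to U$ be $j$-bounded for all $j<n$. Then for every null diagram $M$ the map $(g^n)^*\colon D^n(U,M)\to D^n(U,(g^n)^*M)$ is zero.
\end{lemma}

\begin{proof}
For $m=0,\dots,n$ we construct a set $S$ and maps
\[
\varphi_j\colon C_j(U)\to C_j(R_SU)\qquad(j\le m)
\]
which commute with $\partial$, preserve the augmentation and satisfy $\varphi_j(uc)=g^m(u)\varphi_j(c)$. For $m=0$ take the identity. Given such data for $m<n$, choose $T$ so that $g$ induces zero from $\tilde H_m(R_SU)$ to $\tilde H_m(R_TU)$. Put $\varphi_j'=g_*\varphi_j$ for $j\le m$. For every element $\sigma$ of a $\Z U$-basis of $C_{m+1}(U)$, the chain $\varphi_m\partial\sigma$ is a reduced cycle of $R_SU$. Hence $\varphi'_m\partial\sigma$ is the boundary of a chain of $R_TU$, which we take as $\varphi'_{m+1}(\sigma)$. Extending equivariantly with respect to $g^{m+1}$ completes the step.

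For $m=n$ extend $\varphi$ to a $g^n$-equivariant chain map $C(U)\to C(U)$. It induces $(g^n)^*$ in cohomology. A cocycle $c\colon C_n(U)\to M_i$ vanishes on the finitely generated module $C_n(R_SU)$ after increasing $i$, and then $c\varphi_n=0$.
\end{proof}

For homomorphisms $\alpha,\beta\colon U\to B$ with commuting images we denote by $\alpha\cdot\beta$ the homomorphism $u\mapsto\alpha(u)\beta(u)$. Composition is written as juxtaposition. The K\"unneth argument below goes back to Mather~\cite{Ma} and to Baumslag, Dyer and Heller~\cite{BDH}.

\begin{lemma}\label{L:add}
Let $m\ge1$, let $g\colon U\to U$ be an endomorphism, and let $\alpha,\beta\colon U\to B$ have commuting images. The equation
\[
\bigl((\alpha\cdot\beta)g^2\bigr)_*=(\alpha g^2)_*+(\beta g^2)_*
\]
holds
\begin{enumerate}
\item for the maps $H_m(R_SU)\to H_m(R_TB)$, if $g$ is $j$-bounded for all $j<m$, the set $S$ is arbitrary and $T$ is sufficiently large;
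\item for the maps $H_m(U)\to H_m(B)$, if $g$ induces zero on $\tilde H_j(U)$ for all $j<m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a pointed simplicial set $X$, let $K(X)$ be the kernel of the map $H_m(X\times X)\to H_m(X)^2$ given by the projections. It is naturally isomorphic to $H_m(X\times X,X\vee X)$. So the K\"unneth theorem yields a natural exact sequence
\[
0\to\bigoplus_{p+q=m}\tilde H_p(X)\otimes\tilde H_q(X)\to K(X)\to\bigoplus_{p+q=m-1}\Tor\bigl(\tilde H_p(X),\tilde H_q(X)\bigr)\to0 .
\]
In each summand, $p<m$ or $q<m$. Suppose that each of two pointed maps $X\to X'\to X''$ is zero on $\tilde H_j$ for all $j<m$. Then each is zero on both outer terms, hence their composite is zero on $K(X)$. For $z\in H_m(X)$, the element $\Delta_*z-i_{1*}z-i_{2*}z$ lies in $K(X)$, where $\Delta$ is the diagonal and $i_1,i_2$ are the inclusions of the axes. Consequently, the image $z''$ of $z$ fulfils
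\begin{equation}\label{E:diag}
\Delta_*z''=i_{1*}z''+i_{2*}z''\qquad\text{in }H_m(X''\times X'').
\end{equation}

In case (1), choose $S'$ and $S''$ so that $g$ induces two such maps $R_SU\to R_{S'}U\to R_{S''}U$. If $T\supseteq\alpha(S'')\beta(S'')$, then the homomorphism $(u,v)\mapsto\alpha(u)\beta(v)$ induces a map $R_{S''}U\times R_{S''}U\to R_TB$. Apply it to~\eqref{E:diag}. In case (2), take the nerve of $U$ for all of $X,X',X''$ and apply the same homomorphism.
\end{proof}

Let $I$ be a set and $\Sigma\subseteq I^3$. A map $x$ from $I$ to an abelian group is called \emph{additive} if $x(k)=x(i)+x(j)$ for all $(i,j,k)\in\Sigma$. A family of homomorphisms $\rho_i\colon A\to B$ $(i\in I)$ is called \emph{additive} if for all $(i,j,k)\in\Sigma$ the images of $\rho_i$ and $\rho_j$ commute and $\rho_k=\rho_i\cdot\rho_j$. The next lemma is proved in the appendix.

\begin{lemma}\label{L:system}
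There exist a finite set $I$, a set $\Sigma\subseteq I^3$ and an element $o\in I$ such that
\begin{enumerate}
\item every additive map $x$ fulfils $x(o)=0$, and
\item for every group $A$ there is an additive family $\rho_i\colon A\to B$ with $\rho_o$ injective.
\end{enumerate}
\end{lemma}

\begin{notation}\label{N:Gamma}
We fix such $I$, $\Sigma$ and $o$, and denote by
\[
\rho_i\colon A\to\Gamma(A)\qquad(i\in I)
\]
the universal additive family. By Lemma~\ref{L:system}(2), $\rho_o$ is injective. For $A=\langle X\mid N\rangle$, the group $\Gamma(A)$ has the generators $x_i$ with $x\in X$ and $i\in I$. Its relators are one copy of $N$ for each $i$, together with
\[
[x_i,y_j]\quad\text{and}\quad x_k^{-1}x_ix_j\qquad\text{for $x,y\in X$ and $(i,j,k)\in\Sigma$.}
\]
We denote this set of relators by $\Gamma[N]$. If $A$ is finitely presented, so is $\Gamma(A)$.
\end{notation}

\begin{theorem}\label{T:torus}
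Let $U$ be a finitely generated group with an embedding $\iota\colon\Gamma(U)\to U$, and put $f=\iota\rho_o$. Then the group
\[
E=U_f*_{t=h_0}\Hig
\]
contains $U$, is acyclic and is of type $\FP_\infty$.
\end{theorem}

\begin{proof}
The endomorphism $f$ is injective, thus $U\subseteq U_f\subseteq E$.

(1) For every $m$, some power of $f$ is $j$-bounded for all $j\le m$. For $m=0$ this holds because $U$ is finitely generated. Let $m\geq 1$ and let $g$ be a power of $f$ which is $j$-bounded for all $j<m$. Given $S$, consider the homomorphisms
\[
x(i)=(\rho_ig^2)_*\colon H_m(R_SU)\to H_m(R_T\Gamma(U))\qquad(i\in I).
\]
Since $I$ and $\Sigma$ are finite, Lemma~\ref{L:add}(1) allows us to choose $T$ so that all $x(i)$ are defined and $x$ is additive. Then $x(o)=0$. Thus $\rho_og^2$ is $m$-bounded, and $fg^2$ is $j$-bounded for all $j\le m$.

(2) Let $M$ be a null diagram of $U_f$-modules. By (1) and Lemma~\ref{L:bounded}, the map $\theta$ of Remark~\ref{R:facts}(4) is nilpotent on each $D^n(U,M)$. So $1-\theta$ is invertible in every degree, and $D^n(U_f,M)=0$ for all $n$. Hence $U_f$ is of type $\FP_\infty$. By Remark~\ref{R:facts}(1), (3) and (5), so is $E$.

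(3) The induction in (1), with Lemma~\ref{L:add}(2) in place of Lemma~\ref{L:add}(1), shows that $f_*$ is nilpotent on $H_m(U)$ for every $m\ge1$. Thus $1-f_*$ is invertible in these degrees, and it is zero on $H_0(U)$. It follows that the inclusion $\langle t\rangle\to U_f$ induces an isomorphism in homology. The Mayer--Vietoris sequence now gives $\tilde H_*(E)\cong\tilde H_*(\Hig)=0$.
\end{proof}

\section{Groups Containing Their Own Doubles}\label{S:doubles}

We now solve the system of equations from the introduction. For a subgroup $G$ of $E$, the \emph{double} $E*_GE$ is the amalgamated product of two copies of $E$ along the identity of $G$.

\begin{definition}
A \emph{tower} for a sequence of groups $A_0,A_1,\dots$ is an acyclic group $E$ of type $\FP_\infty$ with subgroups $G_0,G_1,\dots$ and isomorphisms
\[
G_k\cong A_k*\bigl(E*_{G_{k+1}}E\bigr)\qquad(k\in\N).
\]
\end{definition}

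\begin{theorem}\label{T:tower}
Every sequence of countable groups has a tower.
\end{theorem}

\begin{proof}
We first fix all generators and the words representing all the intended embeddings. The relators are then obtained as a fixed point.

(1) Choose presentations $A_k=\langle Z_k\mid R_k\rangle$ with $Z_k$ countable. Let $X$ have two elements and put $\bar X=X\sqcup\{t,h_0,h_1,h_2,h_3\}$. Let $Y_k$ be the disjoint union of $Z_k$ and two copies of $\bar X$. For a word $w$ over $\bar X$ we write $w'$ and $w''$ for its two copies over $Y_k$. Finally, put
\[
Y=\{x_i\mid x\in X,\ i\in I\}\sqcup\coprod_{k\in\N}Y_k
\]
and let $\omega\colon F(Y)\to F(X)$ be as in Remark~\ref{R:facts}(6).

(2) For an arbitrary set $N\subseteq F(X)$ we define the following sets of relators, writing some of them as equations.
\begin{itemize}
\item $E[N]\subseteq F(\bar X)$ consists of $N$, the relators of $\Hig$, the relation $t=h_0$, and the relations $t^{-1}xt=\omega(x_o)$ for $x\in X$.
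\item $G_k[N]\subseteq F(Y_k)$ consists of $R_k$, the words $w'$ and $w''$ for $w\in E[N]$, and the relations $\omega(y)'=\omega(y)''$ for $y\in Y_{k+1}$.
\item $\Lambda(N)\subseteq F(Y)$ is the union of $\Gamma[N]$ and all $G_k[N]$.
\end{itemize}
Each element of $\Lambda(N)$ either is present for all $N$ or is a copy of a single element of $N$. Therefore
\[
\Theta(N)=\omega(\Lambda(N))
\]
is a finitary endofunctor of the lattice of subsets of $F(X)$: it is monotone and preserves directed unions. Hence $N=\bigcup_r\Theta^r(\emptyset)$ fulfils $\Theta(N)=N$. For this $N$ put
\[
U=\langle X\mid N\rangle,\qquad E=\langle\bar X\mid E[N]\rangle,\qquad G_k=\langle Y_k\mid G_k[N]\rangle .
\]

(3) The sets $\Gamma[N]$, $G_0[N]$, $G_1[N],\dots$ use pairwise disjoint generators. Since $N=\omega(\Lambda(N))$, Remark~\ref{R:facts}(6) shows that $\omega$ induces an embedding
\begin{equation}\label{E:emb}
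\Gamma(U)*G_0*G_1*\cdots=\langle Y\mid\Lambda(N)\rangle\hookrightarrow U .
\end{equation}
Let $\iota$ be its restriction to $\Gamma(U)$. The endomorphism $f=\iota\rho_o$ takes $x\in X$ to $\omega(x_o)$. Thus $E[N]$ presents the group $U_f*_{t=h_0}\Hig$. By Theorem~\ref{T:torus}, $E$ contains $U$, is acyclic and is of type $\FP_\infty$.

By~\eqref{E:emb} we can identify each $G_k$ with the subgroup of $E$ generated by $\omega(Y_k)$. The relations $\omega(y)'=\omega(y)''$ in $G_k[N]$ then amalgamate two copies of $E$ along $G_{k+1}$. So $G_k[N]$ presents the group $A_k*(E*_{G_{k+1}}E)$.
\end{proof}

For finitely presented groups we replace the least fixed point by Kleene's recursion theorem. A sequence $(A_k)$ is called \emph{recursively presented} if $A_k=\langle Z_k\mid R_k\rangle$, where each $Z_k$ is a copy of $\N$ and the set of all pairs $(k,r)$ with $r\in R_k$ is recursively enumerable.

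\begin{theorem}\label{T:towerfp}
Every recursively presented sequence $(A_k)$ has a tower with $E$ finitely presented. If $A_0$ is finitely presented and $A_1$ is finitely generated, then $G_0$ is finitely presented, too.
\end{theorem}

\begin{proof}
(1) Let $W_0,W_1,\dots$ be a standard enumeration of the recursively enumerable subsets of $F(\N)$, and put $K_e=\langle\N\mid W_e\rangle$. By Remark~\ref{R:facts}(6), the free product of all $K_e$ embeds computably in a two-generator group with a recursively enumerable set of relators. By Higman's theorem~\cite{Hi} the latter embeds in a finitely presented group $U$, with a finite generating set $X$, say. We obtain homomorphisms
\[
\omega_e\colon F(\N)\to F(X),
\]
computable uniformly in $e$, which induce embeddings $K_e\to U$.

The group $\Gamma(U)$ is finitely presented. So it is isomorphic to some $K_e$ and embeds in $U$. Theorem~\ref{T:torus} yields an acyclic group $E\supseteq U$ of type $\FP_\infty$ with a finite presentation $\langle\bar X\mid R\rangle$, where $X\subseteq\bar X$.

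(2) Define $Y_k$ as in the preceding proof, and identify $\coprod_kY_k$ computably with $\N$. For $e\in\N$ let $\Lambda_{e,k}\subseteq F(Y_k)$ consist of $R_k$, the two copies of $R$, and the relations $\omega_e(y)'=\omega_e(y)''$ for $y\in Y_{k+1}$. The union of these sets over $k$ is recursively enumerable, uniformly in $e$. It thus equals $W_{s(e)}$ for a total computable function $s$. By the recursion theorem \cite[II.3]{So} there exists $e$ with $W_{s(e)}=W_e$.

For this $e$ put $G_k=\langle Y_k\mid\Lambda_{e,k}\rangle$. Then $K_e=G_0*G_1*\cdots$, and $\omega_e$ embeds every $G_k$ in $U\subseteq E$. As before, $\Lambda_{e,k}$ presents $A_k*(E*_{G_{k+1}}E)$.

(3) If $A_1$ is finitely generated, so is $G_1$. Then $E*_{G_1}E$ is finitely presented, which proves the last statement.
\end{proof}

Given a tower, we regard $G_{k+1}$ as a subgroup of $G_k$, namely as the amalgamated subgroup. In this way all $G_k$ and $A_k$ become subgroups of $G_0$.

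\begin{proposition}\label{P:shift}
For every tower, every $n\ge1$ and every null diagram $M$ of $G_0$-modules we have
\[
D^n(G_0,M)\cong\bigoplus_{k=0}^{n-1}D^{n-k}(A_k,M)
\qquad\text{and}\qquad
H_n(G_0)\cong\bigoplus_{k=0}^{n-1}H_{n-k}(A_k).
\]
\end{proposition}

\begin{proof}
The groups $D^j$ vanish in all degrees for the trivial group and for both copies of $E$. For $j\ge1$, two applications of Remark~\ref{R:facts}(3) therefore give
\[
D^j(G_k,M)\cong D^j(A_k,M)\oplus D^j(E*_{G_{k+1}}E,M)\cong D^j(A_k,M)\oplus D^{j-1}(G_{k+1},M).
\]
Use this for $k=0,\dots,n-1$ with $j=n-k$. The remaining summand is $D^0(G_n,M)=0$. Since $E$ is acyclic, we also have $\tilde H_j(G_k)\cong\tilde H_j(A_k)\oplus\tilde H_{j-1}(G_{k+1})$, and here the remaining summand is $\tilde H_0(G_n)=0$.
\end{proof}

\section{Finitary Sets}

Towers for sequences of free groups now provide all the examples we need. Recall that a set of integers is $\Sigma^0_3$ if it is defined by a formula $\exists a\,\forall b\,\exists c\ P(n,a,b,c)$ with $P$ decidable.

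\begin{theorem}\label{T:main}
For every set $S$ of positive integers there exists a countable group $G$ with
\[
\Fin_0(G)=S .
\]
If $S$ is a $\Sigma^0_3$ set containing $1$ and $2$, then $G$ can be chosen finitely presented.
\end{theorem}

\begin{proof}
(1) Let $A_k$ be countable free groups such that $A_k$ has finite rank iff $k+1\in S$. Choose a tower by Theorem~\ref{T:tower} and put $G=G_0$. This is a countable group. By Proposition~\ref{P:shift} and Remark~\ref{R:facts}(2),
\[
D^n(G,M)\cong D^1(A_{n-1},M)
\]
for all $n\geq1$ and all null diagrams $M$ of $G$-modules. For $n\in S$ the right-hand side is always zero. For $n\notin S$ it is non-zero for the diagram of Remark~\ref{R:facts}(2), on which we let $G$ act trivially. Thus $\Fin_0(G)=S$.

(2) Let $S$ be $\Sigma_3^0$. Cofiniteness of recursively enumerable sets is $\Sigma^0_3$-complete \cite[IV.3]{So}. So there are uniformly recursively enumerable sets $V_n\subseteq\N$ such that $V_n$ is cofinite iff $n\in S$. The groups
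\[
A_k=\langle z_0,z_1,\dots\mid z_j\ (j\in V_{k+1})\rangle
\]
are as required in (1), and they form a recursively presented sequence. If $1,2\in S$, then $A_0$ and $A_1$ are free of finite rank. Now use the tower of Theorem~\ref{T:towerfp} in (1).
\end{proof}

\begin{corollary}
A set $S$ of positive integers has the form $\Fin(G)$ for some group $G$ iff it contains every $n$ with $n-1\in S$ and $n+1\in S$.
\end{corollary}

\begin{proof}
We use Proposition~\ref{P:two}. If $n-1$ and $n+1$ lie in $\Fin(G)$, then $n$ and $n+1$ lie in $\Fin_0(G)$, whence $n\in\Fin(G)$.

Conversely, let $S$ satisfy the condition. Choose $G$ with $\Fin_0(G)=S\cup(S+1)$. Then $S\subseteq\Fin(G)$. Suppose that $n\in\Fin(G)\setminus S$. From $n\in\Fin_0(G)$ we get $n-1\in S$, and from $n+1\in\Fin_0(G)$ we get $n+1\in S$. This contradicts $n\notin S$.
\end{proof}

\begin{example}
Let $S$ consist of all positive integers not divisible by $3$. We obtain a finitely presented group $G$ with
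\[
\Fin_0(G)=\{1,2,4,5,7,8,\dots\}\qquad\text{and}\qquad\Fin(G)=\{1,4,7,\dots\}.
\]
Neither set is finite or cofinite.
\end{example}

Towers also allow us to prescribe homology while keeping all cohomology functors finitary.

\begin{theorem}\label{T:homology}
For every sequence $B_1,B_2,\dots$ of finitely generated abelian groups there exists a group $G$ of type $\FP_\infty$ with $H_n(G)\cong B_n$ for all $n\ge1$. If a finite presentation of $B_n$ is computable from $n$, then $G$ can be chosen of type $\mathrm F_\infty$.
\end{theorem}

\begin{proof}
For $q\ge2$ put $C_q=\langle z\rangle*_{z^q=h_0}\Hig$. By the Mayer--Vietoris sequences, this finitely presented group is of type $\FP_\infty$, with $H_1(C_q)=\Z/q$ and $H_j(C_q)=0$ for $j\ge2$. Decompose $B_{k+1}$ into cyclic groups, and let $A_k$ be the corresponding finite free product of copies of $\Z$ and of the groups $C_q$. Then $A_k$ is of type $\FP_\infty$, and its reduced homology is $B_{k+1}$, concentrated in degree $1$. By Proposition~\ref{P:shift} and Remark~\ref{R:facts}(1), the group $G_0$ of any tower has the required properties.

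In the computable case, the sequence $(A_k)$ is recursively presented (add infinitely many trivial generators). By Theorem~\ref{T:towerfp} we can take $G_0$ finitely presented. A finitely presented group of type $\FP_\infty$ is of type $\mathrm F_\infty$ \cite[VIII.7]{Br82}.
\end{proof}

\begin{remark}
There are only countably many finitely presented groups, and each of them has $1,2\in\Fin_0(G)$. So the second statements of Theorems~\ref{T:main} and~\ref{T:homology} do need some restriction. In particular, there are groups of type $\FP_\infty$ whose homology is not that of any finitely presented group.
\end{remark}

\begin{openproblem}
Precisely which sets have the form $\Fin_0(G)$ with $G$ finitely presented? Can the groups in Theorem~\ref{T:main} always be chosen torsion-free?
\end{openproblem}

\appendix
\section{Details on Idempotent Matrices}

This appendix contains the proof of Lemma~\ref{L:system}. Finite configurations which force additive maps to vanish are familiar from quantum logic, see e.g.~\cite{Na}. Ours consist of idempotents of rings. For the set of idempotents of a ring, additivity refers to the triples $(e,e',e+e')$ with $ee'=e'e=0$.

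\begin{lemma}\label{L:matrix}
Let $p$ be a prime, and denote by $e_{ij}$ the matrix units of $M_3(\F_p)$. Every additive map $x$ on the idempotents of $M_3(\F_p)$ fulfils $p\,x(e_{11})=p\,x(e_{33})$.
\end{lemma}

\begin{proof}
For $k,r,s\in\F_p$ consider the matrices
\[
a_{k,r}=\begin{pmatrix}1&-k&r\\0&0&0\\0&0&0\end{pmatrix},\qquad
b_{k,s}=\begin{pmatrix}0&k&ks\\0&1&s\\0&0&0\end{pmatrix},\qquad
c_{r,s}=\begin{pmatrix}1&0&r\\0&1&s\\0&0&0\end{pmatrix}.
\]
The first two are idempotents with $a_{k,r}b_{k,s}=b_{k,s}a_{k,r}=0$, and their sum is $c_{r+ks,s}$. Taking $s=0$ and $s=1$ we obtain
\[
x(a_{k,1})-x(a_{k,0})=x(c_{1,0})-x(c_{0,0})=x(c_{k+1,1})-x(c_{k,1}).
\]
The middle term does not depend on $k$, and the right-hand terms sum to $0$ over $k\in\F_p$. So the common value is annihilated by $p$. For $k=0$ this says
\[
p\,x(e_{11}+e_{13})=p\,x(e_{11}).
\]
Every pair of distinct idempotents of rank one with the same image is conjugate to the pair $(e_{11},e_{11}+e_{13})$. Precomposition with conjugation or transposition preserves additivity. Hence $p\,x$ agrees on any two idempotents of rank one which have the same image or the same kernel. Apply this to consecutive members of the list $e_{11}$, $e_{11}+e_{13}$, $e_{31}+e_{33}$, $e_{33}$.
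\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:system}]
For $p\in\{2,3\}$ let $\mathcal R_p$ be the endomorphism ring of $V_1\oplus V_2\oplus V_3\oplus V_4$, where each $V_i$ is an $\F_p$-vector space of countably infinite dimension. Denote by $\pi_i$ the projection onto $V_i$, and put $o_p=\pi_2$.

(1) Let $x$ be additive on the idempotents of $\mathcal R_p$. The spaces $V_1$, $V_4$ and $V_3$ are isomorphic. So there is a (non-unital) ring homomorphism $M_3(\F_p)\to\mathcal R_p$ with $e_{11}\mapsto\pi_1$ and $e_{33}\mapsto\pi_3$. The spaces $V_1\oplus V_2$, $V_4$ and $V_3$ give another one, with $e_{11}\mapsto\pi_1+\pi_2$ and $e_{33}\mapsto\pi_3$. By Lemma~\ref{L:matrix},
\[
p\,x(\pi_1)=p\,x(\pi_3)=p\,x(\pi_1)+p\,x(\pi_2),
\]
that is, $p\,x(o_p)=0$.

In particular, this equation holds in the abelian group presented by all idempotents and all additivity relations. It thus follows from finitely many of these relations. Let $\Sigma_p$ be the corresponding finite set of triples, and let $I_p$ consist of $o_p$ and all their entries. Form $I$ from the disjoint union of $I_2$ and $I_3$ by merging $o_2$ and $o_3$ to one element $o$, and put $\Sigma=\Sigma_2\cup\Sigma_3$. Every additive map on $I$ fulfils $2x(o)=3x(o)=0$, hence $x(o)=0$.

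(2) Let $A$ be a group and let $B_p$ be the group of units of the group ring $\mathcal R_p[A]$. Every idempotent $e$ of $\mathcal R_p$ defines a homomorphism
\[
\rho_e\colon A\to B_p,\qquad\rho_e(a)=1-e+ea,
\]
which is injective if $e\ne0$. If $ee'=e'e=0$, then
\[
\rho_e(a)\rho_{e'}(b)=1-e-e'+ea+e'b=\rho_{e'}(b)\rho_e(a).
\]
So the images commute, and $\rho_e\cdot\rho_{e'}=\rho_{e+e'}$. Let $B=B_2*_AB_3$ be amalgamated along the embeddings $\rho_{o_2}$ and $\rho_{o_3}$. The maps $\rho_e$ for $e\in I$ then form an additive family $A\to B$ with $\rho_o$ injective.
\end{proof}

\end{document}
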